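# The efficiency bound for many weak moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** With many weak moment conditions, the continuously updated estimator (CUE) has a larger variance than the classical GMM bound. Whether this excess can be avoided has been open. We determine the exact local asymptotic minimax risk, allowing nonlinear moments, unknown distributions and nuisance functions. For a scalar parameter the bound equals the variance of the CUE. For a vector parameter it is the value of an explicit matrix problem, and the CUE can miss it by an arbitrarily large factor. We construct one estimator that attains the bound for all linear combinations at once. Under bounded kurtosis it allows $m=o(n)$ moments, in place of $m^3=o(n)$, and it works down to the identification threshold.

## 1. Introduction

We estimate $\beta\in\mathbb R^p$ from $n$ i.i.d. observations and $m$ moment conditions whose concentration parameter is of order $\mu^2$.

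**Known results.** For fixed $m$ and strong identification, the efficiency bound is the inverse concentration matrix $H^{-1}$ (Chamberlain 1987). For $m^3=o(n)$ and $m=O(\mu^2)$, Newey and Windmeijer (2009) showed that the CUE is asymptotically normal with variance
$$V^{\rm cue}=H^{-1}+H^{-1}\Lambda H^{-1},$$
where $\Lambda$ measures the noise in the Jacobian. Ye et al. (2024), Wang, Chan and Ye (2025) and Bu et al. (2026) extended this limit theory to estimated nuisance parameters. All three papers leave efficiency as an open problem.

The sharp optimality results I know of concern homoskedastic linear models. Nussbaum (1984) gave a minimax bound for the Gaussian linear functional relationship. Chioda and Jansson (2009) proved that LIML is efficient among rotation-invariant procedures in the Gaussian instrumental variables (IV) model. Anderson, Kunitomo and Matsushita (2010) and Kolesár (2018) proved optimality within classes of estimators. In linear IV models, consistent testing requires $\mu^2/\sqrt m\to\infty$ (Mikusheva and Sun 2022), and jackknife estimators reach this threshold (Chao et al. 2012).

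**New results.**

1. We prove a lower bound for all estimators and tests in the general semiparametric model (Theorem 1).
2. We attain it with an estimator that works whenever $\mu^2/\sqrt m\to\infty$, for nonlinear moments and under ordinary product rates for the nuisance functions (Theorem 2).
3. We characterize when $V^{\rm cue}$ is the bound. It always is for $p=1$. For $p=2$ it can be too large by a factor approaching two in linear IV, and by any factor in general (Theorem 3).

The proofs draw on several existing ideas: the orthogonalized Jacobian (Kleibergen 2005), a random first stage (Chamberlain and Imbens 2004), the duality between Gaussian priors and linear estimators (Pinsker 1980), and sample splitting (Chernozhukov et al. 2018). The lower bound integrates by parts in the prior, as in the van Trees inequality, but along a data-dependent vector field. This avoids any Gaussian approximation of the $m$-dimensional experiment.

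## 2. Setting and results

### Notation

A prime denotes transposition, $|\cdot|$ is the Euclidean or Frobenius norm, and $\|\cdot\|$ is the operator norm. Matrix remainders are measured in operator norm. For a random vector $f$, put
$$\|f\|_q=\sup_{|x|=1}(\mathbb E|x'f|^q)^{1/q}.$$
The variable $\mathsf Z$ is standard normal, with density $\varphi$ and distribution function $\Phi$. Constants $C$ may change from line to line.

For an $m\times p$ matrix $\theta$, let $\vec\theta$ stack its columns. For $a\in\mathbb R^p$ put $A_a=a\otimes I_m$, so that $A_a'\vec\theta=\theta a$. For an $mp\times mp$ matrix $\Gamma$, let $\mathsf T(\Gamma)$ be the $p\times p$ matrix of the traces of its $m\times m$ blocks. Thus $\operatorname{tr}(A_a'\Gamma A_b)=a'\mathsf T(\Gamma)b$ and $\mathsf T(\vec\theta\vec\theta')=\theta'\theta$.

The dimension $p$ is fixed. The numbers $m$, $\mu$ and $k\ge1$ depend on $n$ and satisfy
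$$m\to\infty,\qquad km/n\to0,\qquad \mu^2/\sqrt m\to\infty. \tag{1}$$
Put
$$r=\frac{\sqrt{\mu^2+m}}{\mu^2}\to0,\qquad \rho=\frac{\mu^2}{\mu^2+m},\qquad\text{so that}\quad \rho\mu^2=\rho^2(\mu^2+m)=r^{-2}.$$

### The model

Let $g(o;\beta,\eta)\in\mathbb R^m$ be $p+1$ times continuously differentiable in $\beta$ on a compact box $\mathcal B$. The nuisance parameter is a functional $\eta(P)$ of the law $P$ of one observation. Write
$$g_P(\beta)=g(\cdot\,;\beta,\eta(P)),\qquad G_P=\partial_\beta g_P,\qquad \Psi_P(\beta)=Pg_P(\beta).$$
The parameter $\beta_P$ is a root of $\Psi_P$. At this root define
$$\Omega=\operatorname{Var}(g_P),\qquad \theta=\sqrt n\,\Omega^{-1/2}PG_P,\qquad H=\theta'\theta.$$
Regress $\operatorname{vec}(\Omega^{-1/2}G_P)$ on a constant and $\Omega^{-1/2}g_P$. Call the slope matrix $B$ and the residual $U$, and put
$$\Sigma=\operatorname{Var}(U),\qquad \Lambda=\mathsf T(\Sigma).$$

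Let $\mathcal P_n(C)$ consist of the laws $P$, each with a specified root at distance at least $1/C$ from the boundary of $\mathcal B$, such that for all $\beta\in\mathcal B$ and all $\beta$-derivatives of order $|\alpha|\le p+1$:

- **(R1)** $\|\partial^\alpha g_P(\beta)\|_2\le C$ and $\|\partial^\alpha g_P(\beta)\|_4^4\le Ck$.
- **(R2)** At $\beta_P$, the vector $(g_P,\vec G_P)$ has covariance matrix $\succeq I/C$.
- **(R3)** $\sqrt n\,|\partial^\alpha\Psi_P(\beta)|\le C\mu$ and $H\succeq\mu^2I/C$.

If linear combinations have bounded kurtosis, we may take $k=1$, and (1) allows any $m=o(n)$. If the coordinates are merely bounded, we may take $k=m$, which allows $m^2=o(n)$.

### The bound

Let $\mathcal G(H)=\{\Gamma\succeq0:\mathsf T(\Gamma)=H\}$. For $c\in\mathbb R^p$ define
$$J(\Gamma)=\mathsf T\big(\Gamma(\Gamma+\Sigma)^{-1}\Gamma\big),\qquad V_P(c)=\max_{\Gamma\in\mathcal G(H)}c'J(\Gamma)^{-1}c. \tag{2}$$
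To interpret this, suppose that $\vec\theta\sim N(0,\Gamma)$ is observed with $N(0,\Sigma)$ noise. Then $J(\Gamma)=\mathbb E\,\bar\theta'\bar\theta$, where $\bar\theta$ is the posterior mean.

Fix any sequence $P_0=P_{0,n}\in\mathcal P_n(C)$, with root $\beta_0$. Let $d(P,Q)$ be the $L^2(P_0)$ distance between densities with respect to $P_0$. Choose any $\tau=\tau_n$ with $\tau/\sqrt{m/n}\to\infty$ and $\sqrt k\,\tau\to0$, and put
$$\mathcal T_n=\{P:\ \tfrac12\le dP/dP_0\le\tfrac32,\ \ d(P,P_0)\le\tau\}.$$
The data determine the expected Jacobian to accuracy $\sqrt{m/n}$, so this is the analogue of the usual $n^{-1/2}$ neighbourhood. We assume:

**(O)** Every $P\in\mathcal T_n$ satisfies (R1). For $P,Q\in\mathcal T_n$, all $\beta$ and $|\alpha|\le p+1$,
$$\|\partial^\alpha g_Q(\beta)-\partial^\alpha g_P(\beta)\|_2\le C\sqrt k\,d(P,Q).$$
Moreover, $P[\partial^\alpha g_Q(\beta)-\partial^\alpha g_P(\beta)]=o(d(P,Q))$ as $Q\to P$ with $n$, $P$ and $\beta$ fixed.

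The last condition is the pathwise form of the global Neyman orthogonality of Wang, Chan and Ye. Without nuisance parameters, (O) is automatic. Section 7 verifies it for structural mean models.

With $\delta=(r+1/m+\sqrt k\,\tau)^{1/3}\to0$ and a large constant $C_1$, define
$$\mathcal N_n=\{P\in\mathcal T_n\cap\mathcal P_n(C_1):\ |\beta_P-\beta_0|\le\delta,\ \ |H_P-H_{P_0}|\le\delta\mu^2\}.$$
A *loss* is a bounded, continuous, even function that is nondecreasing on $[0,\infty)$.

**Theorem 1 (lower bound).** Assume (1) and (O). Suppose that $g$ is affine in $\beta$, or that $m=o(\mu^3)$. Fix $c\ne0$ and put $\sigma_n^2=V_{P_0}(c)$.

(a) For every loss $\ell$,
$$\liminf_n\ \inf_T\ \sup_{P\in\mathcal N_n}\mathbb E_P\,\ell\Big(\frac{T-c'\beta_P}{\sigma_n}\Big)\ge\mathbb E\,\ell(\mathsf Z).$$
The infimum is over all estimators, which may be randomized and may depend on $P_0$.

(b) Suppose a test of $c'\beta_P=c'\beta_0$ has asymptotic size at most $\alpha$ over $\mathcal N_n$. For each fixed $h$, its minimum power over $\{P\in\mathcal N_n:c'\beta_P=c'\beta_0+h\sigma_n\}$ is at most $\Phi(\Phi^{-1}(\alpha)+|h|)+o(1)$.

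The condition $m=o(\mu^3)$ holds throughout the Newey–Windmeijer regime. Section 7 shows that its order cannot be improved for general nonlinear moments.

### The estimator

For an $mp\times m$ matrix $W$ put
$$F(W,\Gamma,a)=2\operatorname{tr}(W'\Gamma A_a)-\operatorname{tr}\big(W'(\Gamma+\Sigma)W\big).$$
Fix a large integer $K$. Set aside four pilot blocks of $\lfloor n/K\rfloor$ observations each. The remaining $N$ observations form the main block, and $\nu=n/N$. On a block $I$ write
$$\langle f,e\rangle=\frac n{|I|(|I|-1)}\sum_{i\ne j\in I}f(O_i)'e(O_j).$$

1. On block 1, fit $\hat\eta$. Put $\hat g(\beta)=g(\cdot\,;\beta,\hat\eta)$ and $\hat G=\partial_\beta\hat g$.
2. On block 2, let $\tilde\beta$ minimize $\langle\hat g(\beta),\hat g(\beta)\rangle$ over $\mathcal B$.
3. On block 3, estimate the covariance matrix of $(\hat g,\operatorname{vec}\hat G)$ at $\tilde\beta$, consistently in operator norm. Section 6 gives one such estimator. Compute $\hat\Omega,\hat B,\hat\Sigma$ from it, and put
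$$e=\hat\Omega^{-1/2}\hat g(\tilde\beta),\qquad \dot e=\hat\Omega^{-1/2}\hat G(\tilde\beta),\qquad f=\operatorname{vec}\dot e-\hat Be.$$
4. On block 4, compute $\hat H=\langle\dot e,\dot e\rangle$. Define $\hat r,\hat\rho$ using $\hat\mu^2=\operatorname{tr}\hat H$, and define $\hat F$ using $\hat\Sigma$. For each $a$ in a fixed finite $K^{-2}$-net of the unit sphere of $\mathbb R^p$, let $W_a$ solve the convex program
$$\max_{\|W\|\le K\hat\rho}\ \min_{\Gamma\in\mathcal G(\hat H)}\hat F(W,\Gamma,a).$$
5. On the main block compute, with $a,b$ ranging over the net,
$$S_a=\langle f,W_ae\rangle,\quad \hat D_a=\langle f,W_a\dot e\rangle,\quad \hat\Xi_{ab}=\nu\langle f,W_aW_b'f\rangle+\nu^2\operatorname{tr}(W_a'\hat\Sigma W_b).$$
Let $\hat D$ have rows $\hat D_a$. With $\lambda=\hat r^{-2}/K$ and $\hat M=(\hat\Xi+\lambda I)^{-1}$, set
$$\hat V=(\hat D'\hat M\hat D)^{-1},\qquad \hat\beta=\tilde\beta-\hat V\hat D'\hat MS.$$

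We need global identification and a condition on the nuisance estimator.

**(ID)** $\sqrt n\,|\Psi_P(\beta)|\ge\mu|\beta-\beta_P|/C$ on $\mathcal B$.

**(N)** For each fixed $K$, with probability tending to one, $\hat g$ satisfies (R1) and the first bound in (R3) with some fixed constant. Also,
$$\|\hat g-g_P\|_2+\|\operatorname{vec}(\hat G-G_P)\|_2=o_p(1)\quad\text{at }\beta_P,$$
$$\sqrt n\,|P\hat g(\beta_P)|=o_p(\mu r),\qquad \sup_\beta\sqrt n\,|P(\hat G-G_P)(\beta)|=o_p(\mu).$$

Since $\mu r\ge1$, biases of Euclidean norm $o_p(n^{-1/2})$ always suffice.

**Theorem 2 (attainment).** Assume (1), and let $P=P_n\in\mathcal P_n(C)$ be any sequence satisfying (ID) and (N). There is a constant $C_2$, depending only on $C$ and $p$, such that for each fixed $K\ge C_2$:

(a) With probability tending to one, $c'\hat Vc\le(1+C_2/\sqrt{\log K})\,V_P(c)$ for all $c$.

(b) For all $c\neq0$ and $x>0$,
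$$\limsup_n\Pr\Big(|c'(\hat\beta-\beta_P)|>x\sqrt{c'\hat Vc}\Big)\le2\Phi(-x).$$

(c) If the $W_a$ are replaced by the $p$ matrices $\hat\rho A_{\mathbf e_1},\dots,\hat\rho A_{\mathbf e_p}$, then $\hat\beta-\beta_P$ is asymptotically normal with mean zero and variance $\nu H^{-1}+\nu^2H^{-1}\Lambda H^{-1}$.

The sequence is arbitrary, so these conclusions are uniform over any class on which the assumptions hold uniformly. Letting $K\to\infty$ slowly enough removes the factor in (a) and sends $\nu$ to one.

**Corollary.** In the setting of Theorem 1, suppose that some $\hat\eta$ satisfies (N) along every sequence in $\mathcal N_n$. This is automatic without nuisance parameters. Then the minimax risk in Theorem 1(a) converges to exactly $\mathbb E\,\ell(\mathsf Z)$.

**Theorem 3 (when the CUE is efficient).**

(a) Always $V_P(c)\le c'V^{\rm cue}c$. Equality holds for all $c$ if $p=1$, or more generally if $\Sigma=\Lambda\otimes\Sigma_1$ for some $\Sigma_1$.

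(b) Put $b=H^{-1}c$. Equality holds at $c$ if and only if some $\Gamma\in\mathcal G(H)$ satisfies $\Gamma A_{H^{-1}\Lambda b}=\Sigma A_b$.

(c) Let $p=2$, $k=1$, $c=\mathbf e_1$ and $\mu^2=m=o(n)$, with $m$ even. For every $\epsilon_0>0$ there is a linear IV model satisfying (R1)–(R3) with
$$\limsup_n\ V_P(c)/c'V^{\rm cue}c\le\tfrac12+\epsilon_0.$$
There is also an affine moment model in which this limit is at most $\epsilon_0$.

## 3. The matrix problem

Throughout this section the eigenvalues of $\Sigma$ and $H/\mu^2$ lie in $[1/C,C]$, as (R1)–(R3) imply. We write $V(c)$ for (2) and $\mathcal G$ for $\mathcal G(H)$. Completing the square gives
$$a'J(\Gamma)a=\max_WF(W,\Gamma,a),\quad\text{attained only at }W=(\Gamma+\Sigma)^{-1}\Gamma A_a. \tag{3}$$
Put $j(a)=\min_{\mathcal G}a'J(\Gamma)a$. Then $V(c)=\max_{a\ne0}(c'a)^2/j(a)$.

**Lemma 1.** (a) $J(\Gamma)\succeq(V^{\rm cue})^{-1}$ on $\mathcal G$. Also $j(a)\asymp|a|^2/r^2$ and $V(c)\asymp r^2|c|^2$.

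(b) If $\tilde H=H+o(\mu^2)$ and $\tilde\Sigma=\Sigma+o(1)$, then the corresponding bound satisfies $\tilde V(c)/V(c)\to1$ uniformly in $c\ne0$.

*Proof.* (a) We have $F(A_b,\Gamma,a)=2b'Ha-b'(H+\Lambda)b$. Maximizing over $b$ gives
$$J(\Gamma)\succeq H(H+\Lambda)^{-1}H=(V^{\rm cue})^{-1}\succeq r^{-2}I/C.$$
For $\Gamma_0=H\otimes I/m$ we have $\|J(\Gamma_0)\|\le Cm(\mu^2/m)^2/(1+\mu^2/m)=Cr^{-2}$.

(b) Let $L=H^{-1/2}\tilde H^{1/2}\to I$ and $\mathbf L=L\otimes I$. The map $\Gamma\mapsto\mathbf L'\Gamma\mathbf L$ takes $\mathcal G(H)$ onto $\mathcal G(\tilde H)$. Under this map the new $J$ equals $L'J(\Gamma)L$, with $\Sigma$ replaced by $\mathbf L'^{-1}\tilde\Sigma\mathbf L^{-1}$. That replacement changes $\Gamma+\Sigma$ by a factor $1+o(1)$ in the semidefinite order, uniformly in $\Gamma$. Hence $\tilde V(c)=(1+o(1))V(L'^{-1}c)$. Finally, $\sqrt{V(\cdot)}$ is a norm comparable to $r|\cdot|$. ∎

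The lower bound needs a least favourable $\Gamma$ that is spread over many directions.

**Lemma 2.** For $c\ne0$ there are $a\in\mathbb R^p$ and $\Gamma\in\mathcal G$ with $c'a=\sqrt{V(c)}$, $|a|\le Cr$, and
$$a'J(\Gamma)a\le1+o(1),\qquad \|\Gamma\|\le C\mu^2(r+1/m),\qquad \|A_a'\Gamma A_a\|\to0.$$

*Proof.* Let $\Gamma_*$ attain (2), and put $a=J(\Gamma_*)^{-1}c/\sqrt{V(c)}$. Then $c'a=\sqrt{V(c)}$ and $a'J(\Gamma_*)a=1$. By Lemma 1, $|a|\le Cr$.

Since $\operatorname{tr}\Gamma_*\le C\mu^2$, at most $C/r$ eigenvalues of $\Gamma_*$ exceed $r\mu^2$. Let $Q$ be the spectral projector of $A_a'\Gamma_*A_a$ for eigenvalues above $r$. Then
$$1\ge F(A_aQ,\Gamma_*,a)\ge(r-Cr^2)\operatorname{rank}Q.$$
So at most $C/r$ eigenvalues of $\Gamma_*^{1/2}A_aA_a'\Gamma_*^{1/2}$ exceed $r$. Let $\Pi$ project onto the span of these two sets of eigenvectors in $\mathbb R^{mp}$, and put
$$\Gamma_1=\Gamma_*^{1/2}(I-\Pi)\Gamma_*^{1/2},\qquad \Gamma=\Gamma_1+\mathsf T(\Gamma_*-\Gamma_1)\otimes I/m\ \in\mathcal G.$$
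We have $\|\Gamma_1\|\le r\mu^2$ and $\|A_a'\Gamma_1A_a\|\le r$. Both norm bounds follow, because $r^2\mu^2/m=1/m+1/\mu^2\to0$.

On $\mathcal G$ we have the identity $J(\Gamma)=H-\Lambda+\mathsf T(\Sigma(\Gamma+\Sigma)^{-1}\Sigma)$. Now $(\Gamma+\Sigma)^{-1}\preceq(\Gamma_1+\Sigma)^{-1}$. The latter differs from $(\Gamma_*+\Sigma)^{-1}$ by a matrix of bounded norm and rank at most $C/r$. Thus $a'J(\Gamma)a\le1+C|a|^2/r=1+O(r)$. ∎

The upper bound needs the dual statement, that weights of small operator norm are nearly optimal.

**Lemma 3.** For $|a|=1$ and all $K$ exceeding a constant,
$$\max_{\|W\|\le K\rho}\ \min_{\Gamma\in\mathcal G}F(W,\Gamma,a)\ge j(a)-\frac{Cr^{-2}}{\sqrt{\log K}}.$$

*Proof.* The function $F$ is continuous, concave in $W$, and affine in $\Gamma$ on the compact convex set $\mathcal G$. By Sion's (1958) minimax theorem, $\sup_W\min_\Gamma F=j(a)$. The supremum is attained at some $W$, since $F(W,\Gamma_0,a)\to-\infty$ as $|W|\to\infty$. From $F(W,\Gamma_0,a)\ge0$ we get $(1+\mu^2/m)|W|^2\le C|W|\mu^2/\sqrt m$, that is, $|W|\le C\rho\sqrt m$.

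Let $q(x)$ count the singular values of $W$ above $x\rho$. Since $\int_0^\infty2xq(x)\,dx=|W|^2/\rho^2\le Cm$, some $x\in[1,K]$ has $x^2q(x)\le Cm/\log K$. Let $Q_1$ project onto the corresponding $q(x)$ right singular vectors. Put $Q_0=I-Q_1$ and $\mathbf Q_i=I_p\otimes Q_i$, and note that $\mathbf Q_iA_a=A_aQ_i$.

Let $W_1,\dots,W_p$ be the $m\times m$ blocks of $W$, and let $b_l=\operatorname{tr}(W_l)/m$. Then $|b|\le C\rho$. Define
$$\tilde W=\mathbf Q_0WQ_0+A_bQ_1.$$
The two summands have orthogonal ranges and orthogonal row spaces, so $\|\tilde W\|\le\max(x\rho,|b|)\le K\rho$. Also
$$|\tilde W-WQ_0|^2\le C\rho^2x^2q(x)\le C\rho^2m/\log K.$$
Since $\operatorname{tr}(Q_0W'\Sigma WQ_0)\le\operatorname{tr}(W'\Sigma W)$ and $\rho^2m\le r^{-2}$, it follows that
$$\operatorname{tr}(\tilde W'\Sigma\tilde W)\le\operatorname{tr}(W'\Sigma W)+Cr^{-2}/\sqrt{\log K}. \tag{4}$$

Given $\Gamma\in\mathcal G$, put $\Delta=\mathsf T(\mathbf Q_1\Gamma\mathbf Q_1)$ and $\bar\Gamma=\mathbf Q_0\Gamma\mathbf Q_0+\Delta\otimes I/m\in\mathcal G$. Then
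$$|\Gamma^{1/2}(A_a-\tilde W)|^2=|\Gamma^{1/2}\mathbf Q_0(A_a-W)Q_0|^2+(a-b)'\Delta(a-b)\le|\bar\Gamma^{1/2}(A_a-W)|^2. \tag{5}$$
For the inequality, drop the right factor $Q_0$ in the first term. In the second, write $\Delta$ as a sum of matrices $yy'$ and apply $(\operatorname{tr}M/m)^2\le|M|^2/m$ to $M=A_y'(A_a-W)$.

On $\mathcal G$ we have $F(W,\Gamma,a)=a'Ha-|\Gamma^{1/2}(A_a-W)|^2-\operatorname{tr}(W'\Sigma W)$. So (4) and (5) give
$$F(\tilde W,\Gamma,a)\ge F(W,\bar\Gamma,a)-Cr^{-2}/\sqrt{\log K},$$
and $F(W,\bar\Gamma,a)\ge j(a)$. ∎

### Proof of Theorem 3

(a) The inequality is Lemma 1(a). If $\Sigma=\Lambda\otimes\Sigma_1$, then $\operatorname{tr}\Sigma_1=1$, and $\Gamma=H\otimes\Sigma_1$ gives $J(\Gamma)=H(H+\Lambda)^{-1}H$.

(b) Put $a=V^{\rm cue}c=b+H^{-1}\Lambda b$. Because $J(\Gamma)\succeq(V^{\rm cue})^{-1}$, the following three statements are equivalent:
$$c'J(\Gamma)^{-1}c=c'V^{\rm cue}c,\qquad J(\Gamma)a=c,\qquad a'J(\Gamma)a=c'a.$$
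Since $F(A_b,\Gamma,a)=c'a$, the last says that $A_b$ is the maximizer in (3). That is, $\Gamma A_{a-b}=\Sigma A_b$.

(c) Let $\mathsf R$ be an orthogonal $m\times m$ matrix with trace zero. For small fixed $\epsilon>0$ and $s=\sqrt{1-\epsilon}$, take
$$H=m\begin{pmatrix}\epsilon&0\\0&\epsilon^3\end{pmatrix},\qquad \Sigma=\begin{pmatrix}I&s\mathsf R\\ s\mathsf R'&I\end{pmatrix}. \tag{6}$$
Then $\Lambda=mI$ and $c'V^{\rm cue}c=(1+\epsilon)/(m\epsilon^2)$.

Given $\Gamma\in\mathcal G$, we choose a matrix $E$ such that $M=E-s\mathsf R$ satisfies $\|M\|\le1$ and $\operatorname{tr}(M\Gamma_{22})=0$.

- If $\mathsf R$ is skew-symmetric, take $E=0$.
- Suppose $\mathsf R=Q_+-Q_-$, where $Q_\pm$ project onto the two halves of the coordinates. Put $\pi_\pm=\operatorname{tr}(Q_\pm\Gamma_{22})$, and take $E=s(\pi_+-\pi_-)Q_\pm/\pi_\pm$ with the sign for which $\pi_\pm$ is larger. Then $|E|^2\le m/2$.

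For $W'=(I,\ M)$, the Cauchy–Schwarz inequality gives
$$\operatorname{tr}(W'\Gamma A_{\mathbf e_2})=0,\qquad \operatorname{tr}(W'\Gamma A_{\mathbf e_1})\ge m\epsilon(1-\epsilon),$$
$$\operatorname{tr}\big(W'(\Gamma+\Sigma)W\big)\le m\epsilon(1+\epsilon)^2+m\epsilon+|E|^2.$$
Use multiples of $W$ in (3), together with $1/c'J^{-1}c=\min_{a_1=1}a'Ja$. This yields
$$c'J(\Gamma)^{-1}c\le\frac{\epsilon(1+\epsilon)^2+\epsilon+|E|^2/m}{m\epsilon^2(1-\epsilon)^2}.$$
The ratio $V(c)/c'V^{\rm cue}c$ is therefore $O(\epsilon)$ in the skew case, and at most $\frac12+O(\epsilon)$ in the symmetric case.

It remains to realize (6). For the skew case take $g=Y-X\beta$. Here $X$ is a Gaussian $m\times2$ matrix with $n(\mathbb EX)'\mathbb EX=H$ and $\operatorname{Var}\vec X=\Sigma$, and $Y-X\beta_0$ is an independent $N(0,I)$ vector.

For the symmetric case take $g=Z(Y-X'\beta)$ with
$$Y=X'\beta_0+\varepsilon,\qquad X=\Pi'Z+v+\gamma\varepsilon,\qquad n\Pi'\Pi=H,$$
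where $\gamma\in\mathbb R^2$ is fixed. Each observation belongs to one of two equally likely groups $\pm$. Within a group, $Z$, $v$ and $\varepsilon$ are independent. The instrument $Z$ is $\sqrt2Q_\pm$ times a vector of independent random signs, $\varepsilon\sim N(0,1)$, and $v$ is centred bivariate normal with unit variances and correlation $\pm s$. Then $\Omega=I$, and $\operatorname{Var}U$ equals the matrix in (6) up to $O(m/n)$. Apply Lemma 1(b). ∎

## 4. A lemma on U-statistics

**Lemma 4.** Let $(x_i,y_i)$, $i\le N$, be i.i.d. centred random vectors with $\|(x,y)\|_2\le C$ and $\|(x,y)\|_4^4\le Ck$. Their law and dimension may depend on $N$. Put $\mathcal U=N^{-1}\sum_{i\ne j}y_i'Mx_j$.

(a) $\mathcal U$ is uncorrelated with all linear statistics, and
$$\mathbb E\,\mathcal U^2=(1-N^{-1})\big\{\operatorname{tr}(M'\,\mathbb E[yy']\,M\,\mathbb E[xx'])+\operatorname{tr}\big((M\,\mathbb E[xy'])^2\big)\big\}\le C|M|^2.$$

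(b) $\mathbb E(y'Mx)^2\le Ck\operatorname{rank}(M)\,|M|^2$.

(c) Suppose $k/N\to0$, $|l|+|M|\le C$ and $\|M\|\to0$. Then $N^{-1/2}\sum_il'x_i+\mathcal U$ converges in law to $N(0,\sigma^2)$ along any subsequence on which its variance tends to $\sigma^2$.

*Proof.* Part (a) follows by expanding the square. For (b), apply the Minkowski and Hölder inequalities to the singular value decomposition of $M$.

For (c), put $w=(x,y)$, $\bar l=(l,0)$ and $\bar M=\left(\begin{smallmatrix}0&M'\\M&0\end{smallmatrix}\right)$. The statistic is the martingale sum
$$N^{-1/2}\sum_jw_j'z_j,\qquad z_j=\bar l+N^{-1/2}\sum_{i<j}\bar Mw_i.$$
Minkowski's inequality gives $\mathbb E|\bar Mw|^4\le Ck|M|^4$. For symmetric $Q$ of bounded norm, split $z_j'Qz_j$ into its constant, linear, off-diagonal and diagonal parts. This gives
$$\operatorname{Var}(z_j'Qz_j)\le C\big(\|M\|^2|l|^2+\|M\|^2|M|^2+k/N\big)\to0$$
uniformly in $j$. Taking $Q=\operatorname{Var}w$ shows that the sum of the conditional variances tends to $\sigma^2$ in probability. Taking $Q=I$ gives $\mathbb E|z_j|^4\le C$, so the fourth moments of the increments sum to $O(k/N)$. These two facts are the hypotheses of the martingale central limit theorem (Hall and Heyde 1980, Corollary 3.1). ∎

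## 5. Proof of Theorem 1

Multiply $g$ by $\Omega_{P_0}^{-1/2}$, so that $\Omega_{P_0}=I$. In this section $\theta,H,B,U,\Sigma$ refer to $P_0$, and $g_0=g_{P_0}(\beta_0)$. Take $a$ and $\Gamma$ from Lemma 2 and put $\beta_h=\beta_0+ha$, so that $c'\beta_h=c'\beta_0+h\sigma_n$. All estimates are uniform over $|h|\le h_0$, for any fixed $h_0$.

We build a prior on laws with root $\beta_h$, and bound how fast the power of any test can change with $h$.

### Step 1. Tilted laws

Let $\zeta=(g_0,U)$, whose covariance matrix is $\operatorname{diag}(I,\Sigma)$. Let $\kappa(x)=\frac14\sin4x$. For $t=(u,v)\in\mathbb R^m\times\mathbb R^{mp}$, let $P_t$ have $P_0$-density
$$p_t=1+\kappa(t'\zeta)-P_0\kappa(t'\zeta)\in[\tfrac12,\tfrac32].$$
Then $d(P_t,P_{\bar t})\le C|t-\bar t|$, so $P_t\in\mathcal T_n$ for $|t|\le\tau/C$. Let $s_t=\nabla_t\log p_t$, with components $(s_t^u,s_t^v)$. Hölder's inequality gives
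$$\|\nabla_tp_t-\zeta\|_2+\|s_t-\zeta\|_2\le C\sqrt k\,|t|,\qquad \|s_t\|_4^4\le Ck. \tag{7}$$

Write $\Psi(\beta,t)=\Psi_{P_t}(\beta)$ and $L(\beta)=P_0[g_{P_0}(\beta)\zeta']$. The derivatives of $L$ have bounded norm, $L(\beta_0)=(I,0)$, and the derivative of $L$ at $\beta_0$ in any direction $b$ is $A_b'(B,\Sigma)$.

In the decomposition
$$\Psi_Q-\Psi_P=(Q-P)g_P+(Q-P)(g_Q-g_P)+P(g_Q-g_P),$$
the last two terms are $o(d(P,Q))$ by (O). The same holds for the $\beta$-derivatives. Hence $\Psi$ is $C^1$ in $(\beta,t)$, and by (O) and (7),
$$\partial_t\partial^\alpha\Psi(\beta,t)=P_0[\partial^\alpha g_{P_t}(\beta)(\nabla_tp_t)']=\partial^\alpha L(\beta)+O(\sqrt k\,|t|), \tag{8}$$
$$\partial^\alpha\Psi(\beta,t)=\partial^\alpha\Psi(\beta,0)+\partial^\alpha L(\beta)\,t+O(\sqrt k\,|t|^2). \tag{9}$$
By (O), (R1) and the Cauchy–Schwarz inequality, every $P\in\mathcal T_n$ also satisfies
$$\operatorname{Var}_P\big(g_P(\beta),\vec G_P(\beta)\big)=\operatorname{Var}_{P_0}\big(g_0,\vec G_{P_0}(\beta_0)\big)+O(|\beta-\beta_0|+\sqrt k\,\tau). \tag{10}$$

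Suppose $|v|=o(\tau)$. By (8), the map $u\mapsto u-\Psi(\beta_h,u,v)$ has Lipschitz constant $o(1)$ on a ball of radius $\tau/C$. By (9), its value at $0$ is bounded by the right side of (11) below, which is $o(\tau)$. The contraction principle and the implicit function theorem give a $C^1$ solution $u=u(h,v)$ of $\Psi(\beta_h,u,v)=0$, with
$$|u|\le C\big(\mu r/\sqrt n+r|v|+\sqrt k\,|v|^2\big), \tag{11}$$
$$\partial_vu=o(1),\qquad \partial_hu=-(\partial_u\Psi)^{-1}(\partial_\beta\Psi)\,a. \tag{12}$$

### Step 2. The prior

In Steps 2–4 assume $\mu^2\le\tau\sqrt{mn}$. Then $\mu/\sqrt n=o(\tau)$, and $\epsilon=\sqrt k\,\mu/\sqrt n$ satisfies
$$\epsilon=o(\sqrt k\,\tau),\qquad \epsilon\mu r=\sqrt{k(\mu^2+m)/n}\to0. \tag{13}$$

Draw $\vartheta=\vec\Theta\sim N(0,\Gamma)$. By Lemma 2,
$$\mathbb E|\Theta'\Theta-H|^2\le C|\Gamma|^2\le C\mu^4(r+1/m)=o(\delta^2\mu^4).$$
Let $\chi(\vartheta)\in[0,1]$ be a fixed smooth function of $|\Theta'\Theta-H|/(\delta\mu^2)$, equal to $1$ when this ratio is at most $1/4$ and to $0$ when it is at least $1/2$. Then
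$$\mathbb E\chi\to1,\qquad |\nabla\chi|\le C/(\delta\mu)\to0,\qquad |\vartheta|\le C\mu\ \text{ on the support of }\chi.$$
From now on $\vartheta$ lies in this support. Put
$$v=\Sigma^{-1}(\vartheta-\vec\theta)/\sqrt n,\qquad t=(u(h,v),v),\qquad P_{h,\vartheta}=P_t.$$
By (11), $\sqrt n|u|=O((r+\epsilon)\mu)$ and $\sqrt n|t|\le C\mu$. By (9),
$$\sqrt n\,\partial_\beta\Psi(\beta_h,t)=\Theta+O((r+\epsilon)\mu). \tag{14}$$

The law $P_{h,\vartheta}$ has root $\beta_h$. It satisfies (R1) by (O), (R2) by (10), and the first part of (R3) by (9). By (10) and (14), its concentration matrix is $\Theta'\Theta+o(\delta\mu^2)$. Thus $P_{h,\vartheta}\in\mathcal N_n$ for large $n$.

### Step 3. The score in $h$

We claim that
$$\sqrt n\,\partial_hu=-R_h\Theta a+o(1) \tag{15}$$
for a matrix $R_h=I+o(1)$ that does not depend on $\vartheta$.

By (8), (12) and (14), the left side equals $-\Theta a+O(\mu r^2+\epsilon\mu r)$. If $m=o(\mu^3)$, then $\mu r^2\to0$, and (15) holds with $R_h=I$.

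Suppose instead that $g$ is affine. Put $M_h=I+hA_a'B$, so that $L(\beta_h)=(M_h,\,hA_a'\Sigma)$. Applying (9) to $\Psi(\beta_h,t)=0$ gives
$$\sqrt n\,u=-hM_h^{-1}\Theta a+O(\epsilon\mu).$$
Applying it to the first derivative gives
$$\sqrt n\,(\partial_\beta\Psi)a=\Theta a+A_a'B\sqrt n\,u+O(\epsilon\mu r)=M_h^{-1}\Theta a+O(\epsilon\mu r).$$
Since $\partial_u\Psi=M_h+O(\epsilon)$, (12) and (13) give (15) with $R_h=M_h^{-2}$.

Let $\mathcal L=\prod_ip_t(O_i)$, and put
$$x=g_0-P_tg_0,\qquad y=s_t^v+(\partial_vu)'s_t^u,\qquad \mathbb X=n^{-1/2}\sum_ix_i,\qquad \mathbb Y=n^{-1/2}\sum_iy_i.$$
Under $P_t$, the pair $(x,y)$ satisfies the assumptions of Lemma 4 and has covariance matrix $\operatorname{diag}(I,\Sigma)+o(1)$. Put $A=A_aR_h'$. By (7), (13) and (15),
$$\partial_h\log\mathcal L=-\vartheta'A\mathbb X+o_{L^2}(1),\qquad \nabla_\vartheta\log\mathcal L=\Sigma^{-1}\mathbb Y. \tag{16}$$
Here replacing $s_t^u$ by $x$ costs $O(\epsilon(1+\mu r))=o(1)$ in $L^2$.

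### Step 4. Integration by parts

Let $\mathbb E_h$ average over $\vartheta\sim N(0,\Gamma)$ and over data drawn from $P_{h,\vartheta}$. For any test $\phi$, put $\pi_n(h)=\mathbb E_h[\chi\phi]$. By (16),
$$\partial_h\pi_n=-\mathbb E_h[\chi\phi\,\vartheta'A\mathbb X]+o(1).$$
The variance of $\vartheta'A\mathbb X$ is the information available to someone who knows $\vartheta$. We now remove the part that the data cannot use.

Let $W=(\Gamma+\Sigma)^{-1}\Gamma A$, so that $\Gamma(A-W)=\Sigma W$. We have
$$W'(\Gamma+\Sigma)W=A'\Gamma(\Gamma+\Sigma)^{-1}\Gamma A\preceq A'\Gamma A.$$
Lemma 2 therefore gives
$$\operatorname{tr}\big(W'(\Gamma+\Sigma)W\big)\le1+o(1),\qquad \|W'(\Gamma+\Sigma)W\|\to0. \tag{17}$$
In particular $|W|\le C$ and $\|W\|\to0$.

For a compactly supported $C^1$ vector field $\Upsilon$, Gaussian integration by parts gives $\mathbb E[\vartheta'\Upsilon]=\mathbb E\operatorname{div}(\Gamma\Upsilon)$. Hold the data fixed and apply this to $\Upsilon=\chi\mathcal L\,(A-W)\mathbb X$. The Jacobian of $\mathbb X$ in $\vartheta$ is $-P_t[xy']\Sigma^{-1}$, so by (16),
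$$\operatorname{div}(\Gamma\Upsilon)=\chi\mathcal L\,\big(\mathbb Y'W\mathbb X-P_t[y'Wx]\big)+\mathcal L\,(\nabla\chi)'\Sigma W\mathbb X.$$
Multiply by $\phi$, which does not depend on $\vartheta$, and integrate over the data with respect to $P_0^n$. The term with $\nabla\chi$ contributes $o(1)$. The centred diagonal part of $\mathbb Y'W\mathbb X$ has variance $O(km/n)\to0$, by Lemma 4(b). Therefore
$$\partial_h\pi_n=-\mathbb E_h[\chi\phi\,\mathcal S]+o(1),\qquad \mathcal S=\vartheta'W\mathbb X+n^{-1}\sum_{i\ne j}y_i'Wx_j. \tag{18}$$

Given $\vartheta$, the variance of $\mathcal S$ is $(1+o(1))|W'\vartheta|^2+\operatorname{tr}(W'\Sigma W)+o(1)$. The variable $|W'\vartheta|^2$ has mean $\operatorname{tr}(W'\Gamma W)$ and variance $2|W'\Gamma W|^2$, which tends to zero by (17). Lemma 4(c) and (17) now give:

$(*)$ Under the measure $\mathbb E_h[\chi\,\cdot\,]$, the variable $\mathcal S$ has bounded second moment. Along any bounded sequence $h_n$, each of its limit laws is $N(0,\sigma^2)$ with $\sigma\le1$.

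### Step 5. The case $\mu^2>\tau\sqrt{mn}$

Now $m=o(\mu^2)$ and $\mu r\to1$. Use the point mass $\vartheta=\vec\theta$, with $v=0$ and $\chi=1$. By (11), $|t|=O(n^{-1/2})$. As in Step 2, the resulting laws lie in $\mathcal N_n$. By (8), (9) and (12), $\sqrt n\,\partial_hu=-\theta a+o(1)$.

Hence the first equation in (18) holds with $\mathcal S=(\theta a)'\mathbb X$. Taking $W=A_a$ in (3) gives
$$|\theta a|^2=a'Ha\le a'J(\Gamma)a+a'\Lambda a\le1+o(1).$$
So $(*)$ holds in this case too.

### Step 6. Conclusion

For each real $z$ we have $\pm\phi\mathcal S\le z\phi+(\pm\mathcal S-z)_+$. Also, for $\pi\in[0,1]$,
$$\inf_z\{z\pi+\mathbb E(\mathsf Z-z)_+\}=\varphi(\Phi^{-1}(\pi)),$$
and $\mathbb E(\sigma\mathsf Z-z)_+$ is nondecreasing in $\sigma$. By (18) and $(*)$, uniformly over tests and $|h|\le h_0$,
$$|\partial_h\pi_n(h)|\le\varphi\big(\Phi^{-1}(\pi_n(h))\big)+o(1).$$
The functions $\pi_n$ are therefore equicontinuous. Any subsequential limit $\pi$ is Lipschitz and satisfies $|\partial_h\pi|\le\varphi(\Phi^{-1}(\pi))$ almost everywhere. So either $\pi\equiv0$, or $\pi\equiv1$, or $\Phi^{-1}\circ\pi$ is finite and 1-Lipschitz. In every case
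$$\pi(h_2)\le\Phi\big(\Phi^{-1}(\pi(h_1))+|h_2-h_1|\big). \tag{19}$$
This proves (b).

For (a), let $Q_h$ be the law of the data under the normalized mixture, and put $\hat h=(T-c'\beta_0)/\sigma_n$. Applying (19) to the test $1\{\hat h\ge w\}$ gives, for $z>0$,
$$\liminf_n\ \{Q_{w-z}(\hat h\ge w)+Q_{w+z}(\hat h<w)\}\ge2\Phi(-z).$$
Integrating over $|w|\le h_0-z$ and using Fatou's lemma,
$$\liminf_n\frac1{2h_0}\int_{-h_0}^{h_0}Q_h(|\hat h-h|\ge z)\,dh\ge(1-z/h_0)_+\,2\Phi(-z).$$
Integrate against $d\ell(z)$ on $(0,\infty)$, bound the average risk by the maximum risk, and let $h_0\to\infty$. ∎

## 6. Proof of Theorem 2 and the Corollary

Here $K$ is fixed. The symbols $O$ and $o$ may depend on $K$, but the constants $C$ in Step 4 do not.

Write $\bar f=\sqrt n\,Pf$. If $\|f\|_2$ and $\|e\|_2$ are bounded, the Hoeffding decomposition and Lemma 4(a) give, on any block,
$$\mathbb E\langle f,Me\rangle=\bar f'M\bar e,\qquad \operatorname{sd}\langle f,Me\rangle=O\big(|M'\bar f|+|M\bar e|+|M|\big). \tag{20}$$
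At each stage we condition on the earlier blocks. By restricting to events of probability close to one, we may treat $O_p$ and $o_p$ bounds from those blocks as deterministic.

### Step 1. The pilot estimator

Let $\psi(\beta)=\sqrt n\,P\hat g(\beta)$ and $\xi(\beta)=\langle\hat g(\beta),\hat g(\beta)\rangle-|\psi(\beta)|^2$. By (20), each derivative of $\xi$ of order at most $p+1$ has $L^2$ norm $O(\mu+\sqrt m)=O(\mu^2r)$. Apply the Sobolev inequality
$$\sup_{\mathcal B}|w|\le C\sum_{|\alpha|\le p}\int_{\mathcal B}|\partial^\alpha w|$$
to $w=\nabla\xi$. It shows that $\xi$ has Lipschitz constant $O_p(\mu^2r)$.

Put $\Delta=|\tilde\beta-\beta_P|$. By (ID) and (N), $|\psi(\beta_P)|=o(\mu r)$ and $|\psi(\tilde\beta)|\ge\mu\Delta/(2C)-o(\mu r)$. Since $\tilde\beta$ is a minimizer,
$$\mu^2\Delta^2\le o(\mu^2r^2)+O_p(\mu^2r)\,\Delta.$$
Hence $\Delta=O_p(r)$.

### Step 2. The covariance matrix

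A standard median-of-means construction suffices. Let $w=(\hat g,\operatorname{vec}\hat G)(\tilde\beta)$, which has dimension $q=m(p+1)$. Pair up the observations in block 3 and divide the pairs into $20q$ equal groups. For $x$ in a $\frac14$-net of the unit sphere of size at most $9^q$, let $\hat v(x)$ be the median of the group means of $(x'(w_{2i}-w_{2i-1}))^2/2$.

By the Chebyshev and Hoeffding inequalities, $|\hat v(x)-\operatorname{Var}(x'w)|=O(\sqrt{km/n})$ on the whole net, outside an event of probability at most $9^qe^{-5q/2}\to0$. A symmetric matrix $Q$ that minimizes $\max_x|x'Qx-\hat v(x)|$ is then within $O(\sqrt{km/n})$ of $\operatorname{Var}w$ in operator norm.

Together with (N), (R1), (R3) and Step 1, this gives
$$\hat\Sigma=\Sigma+o(1),\qquad \operatorname{Var}(e,f)=\operatorname{diag}(I,\Sigma)+o(1),$$
$$\sqrt n\,P\dot e=\theta+o(\mu),\qquad \bar f=\vec\theta+o(\mu),\qquad \bar e=\theta(\tilde\beta-\beta_P)+o(\mu r). \tag{21}$$
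By (20), $\hat H=H+o_p(\mu^2)$. Hence $\hat\rho\asymp\rho$, $\hat r\asymp r$, $\|W_a\|=O(\rho)$ and $|W_a|=O(1/r)$.

### Step 3. The main block

Define
$$D_a=\vec\theta'W_a\theta,\qquad \Xi_{ab}=\nu\,\vec\theta'W_aW_b'\vec\theta+\nu^2\operatorname{tr}(W_a'\Sigma W_b).$$
Both are $O(r^{-2})$. By (20) and (21),
$$\hat D=D+o_p(r^{-2}),\qquad \hat\Xi=\Xi+o_p(r^{-2}). \tag{22}$$

Let $e^0$ and $f^0$ be the centred versions of $e$ and $f$. In the Hoeffding decomposition of $S_a$, the mean is $D_a(\tilde\beta-\beta_P)+o(1/r)$. The term linear in $f^0$ is $O_p(\rho\mu r)=o_p(1/r)$. Thus
$$S=D(\tilde\beta-\beta_P)+S^0+o_p(1/r), \tag{23}$$
where
$$S_a^0=\sqrt{\frac\nu N}\sum_i\vec\theta'W_ae_i^0+\frac\nu N\sum_{i\ne j}(f_i^0)'W_ae_j^0.$$
By Lemma 4(a) and (21), $\operatorname{Var}S^0=\Xi+o(r^{-2})$. Lemma 4(c) applies to every bounded linear combination of the $rS^0_a$, because $\|rW_a\|\to0$ and $|rW_a|+|rW_a'\vec\theta|=O(1)$.

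### Step 4. The variance

Put $V_*=(D'(\Xi+\lambda I)^{-1}D)^{-1}$. The bound below shows that this inverse exists. Let $\Xi^1$ be $\Xi$ with $\nu$ replaced by $1$, so that $\Xi\preceq\nu^2\Xi^1$. For a unit vector $x$, choose $a$ in the net with $|x-a|\le K^{-2}$. Then
$$\nu^2x'V_*^{-1}x\ge x'D'(\Xi^1+\lambda I)^{-1}Dx\ge2D_ax-\Xi^1_{aa}-\lambda=F(W_a,\vec\theta\vec\theta',x)-\lambda.$$

Replace $\Sigma$ by $\hat\Sigma$ and $\theta$ by $\theta H^{-1/2}\hat H^{1/2}$. This changes $F$ by $o(r^{-2})$ and puts its second argument in $\mathcal G(\hat H)$. For $\|W\|\le K\hat\rho$ and $\Gamma\in\mathcal G(\hat H)$, the function $\hat F(W,\Gamma,\cdot)$ has Lipschitz constant at most $CKr^{-2}$. So $W_a$ is within $Cr^{-2}/K$ of optimal for the program with $x$ in place of $a$.

Apply Lemmas 3 and 1(a) to $(\hat H,\hat\Sigma,\hat\mu)$, and let $\hat j$ be the corresponding function $j$. Since $\lambda\le Cr^{-2}/K$ and $\nu\le1+C/K$, we obtain
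$$x'V_*^{-1}x\ge\big(1-C/\sqrt{\log K}\big)\,\hat j(x)\qquad\text{for all }x.$$
Now $c'V_*c=\max_x(c'x)^2/x'V_*^{-1}x$. By Lemma 1(b),
$$c'V_*c\le\big(1+C/\sqrt{\log K}\big)V_P(c)\qquad\text{for all }c.$$
Also $V_*^{-1}\preceq D'D/\lambda=O(r^{-2})$. So the eigenvalues of $V_*$ are of exact order $r^2$, and (22) gives $\hat V=V_*+o_p(r^2)$. This proves (a).

### Step 5. The distribution

Let $L=V_*D'(\Xi+\lambda I)^{-1}$. Then $L=O(r^2)$ and $LD=I$. By (22) and (23),
$$\hat\beta-\beta_P=-LS^0+o_p(r).$$
Since $L\Xi L'\preceq L(\Xi+\lambda I)L'=V_*$, part (b) follows from the conditional normal limit in Step 3.

For the weights in (c), $D=\hat\rho H$ and $\Xi=\hat\rho^2(\nu H+\nu^2\Lambda)$. The same expansion holds with $L=D^{-1}$, which proves (c). ∎

### Proof of the Corollary

By (R3) and Taylor's theorem, every $P\in\mathcal N_n$ satisfies (ID) on a box of small fixed size around $\beta_0$. Run the estimator on that box. By (10) and Lemma 1(b), $V_P(c)/V_{P_0}(c)\to1$ uniformly on $\mathcal N_n$.

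Apply Theorem 2 along a sequence of laws with nearly maximal risk. The limiting maximum risk is then at most $\mathbb E\,\ell\big((1+C_2/\sqrt{\log K})^{1/2}\mathsf Z\big)$. Let $K\to\infty$ and combine with Theorem 1. ∎

## 7. Applications and scope

**Structural mean models.** Let $\varepsilon(\beta)$ be a scalar residual and
$$g_P(\beta)=\big(Z-\mathbb E_P[Z\mid X]\big)\big(\varepsilon(\beta)-\mathbb E_P[\varepsilon(\beta)\mid X]\big).$$
The additive model of Wang, Chan and Ye has $\varepsilon=Y-\beta A$. Their multiplicative model with binary treatment has $\varepsilon=Ye^{-\beta A}$, which is affine in the parameter $e^{-\beta}$. Suppose that under $P_0$, for all unit vectors $x$,
$$\mathbb E[(x'Z)^2\mid X]\le C,\qquad \|Z\|_4^4\le Ck,\qquad \mathbb E[|\partial^\alpha\varepsilon(\beta)|^4\mid Z,X]\le C.$$

These bounds give (R1) on $\mathcal T_n$. Let $P,Q\in\mathcal T_n$ have densities $p_1,p_2$. For $w=x'Z$ or $w=\partial^\alpha\varepsilon(\beta)$, put $\Delta_w=\mathbb E_Q[w\mid X]-\mathbb E_P[w\mid X]$. Then
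$$|\Delta_w|=\frac{\big|\mathbb E_{P_0}[(p_2-p_1)(w-\mathbb E_P[w\mid X])\mid X]\big|}{\mathbb E_{P_0}[p_2\mid X]}\le C\,\mathbb E_{P_0}[(p_2-p_1)^2\mid X]^{1/2}.$$
It follows that $\|\partial^\alpha g_Q-\partial^\alpha g_P\|_2\le Cd(P,Q)$, and that
$$|P[\partial^\alpha g_Q-\partial^\alpha g_P]|=|P[\Delta_Z\Delta_{\partial^\alpha\varepsilon}]|\le Cd(P,Q)^2.$$
So (O) holds. Under (R2) and (R3), Theorems 1 and 3 show that the asymptotic variance of their two-step CUE is the efficiency bound in both models.

The same product formula verifies (N), when the moment bounds above hold under $P$. Let the $\Delta$'s now denote regression errors, and suppose $|\Delta_{\partial^\alpha\varepsilon}|\le C$ and $\|\Delta_Z\|_4^4\le Ck$. It suffices that $\|\Delta_Z\|_2$ and $\sup_{\alpha,\beta}\|\Delta_{\partial^\alpha\varepsilon}\|_2$ are $o_p(1)$ and that their product is $o_p(n^{-1/2})$. For comparison, Wang, Chan and Ye require each instrument regression to converge at rate $o(m^{-3/2})$, in addition to a product condition.

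If $m^2=o(n)$, we may take $\tau=o(n^{-1/4})$. Then $\hat\eta=\eta(P_0)$ satisfies (N) on $\mathcal N_n$, and the Corollary needs no further assumption in these models.

**The order in $m=o(\mu^3)$ is sharp.** Let $p=1$, $\beta_0=0$ and
$$g=Y-\beta X-n^{-1/2}\mu\beta^2\mathbf e_1,$$
where under $P_0$ the vectors $Y\sim N(0,I)$ and $X\sim N(n^{-1/2}\mu\mathbf e_2,I)$ are independent. The first coordinate of $n^{-1/2}\sum_ig(O_i;\beta)$ is a quadratic $-\mu(\beta-z_1)(\beta-z_2)$. At $\beta_P$ it is $O_p(1)$, uniformly on $\mathcal N_n$. So $\beta_P$ lies within $O_p(\mu^{-1/2})$ of $\operatorname{Re}z_1$ or $\operatorname{Re}z_2$.

If $m/\mu^3\to\infty$, this distance is $o_p(r)$. Choosing one of the two values at random then has limiting risk at most $1/2$ for every loss with $\ell(0)=0$ and $\ell\le1$. Since $\mathbb E\,\ell(\mathsf Z)$ can be close to $1$, the conclusion of Theorem 1(a) fails.

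**What is not covered.** All directions of $\beta$ are identified here at a common rate $\mu$. Models with several rates, such as the proximal example of Wang, Chan and Ye, are not treated. Neither are degenerate Jacobian noise and $m$ proportional to $n$. As in the classical theory, the bound concerns the information in the given $m$ moment conditions.
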